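\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fb}{\overline{\mathbb{F}}_p}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\Mb}{\overline{\mathfrak{M}}}
\newcommand{\rb}{\overline{r}}
\newcommand{\cyc}{\overline{\chi}_{\mathrm{cyc}}}
\newcommand{\Ainf}{A_{\mathrm{inf}}}
\newcommand{\Wcr}{W^{\mathrm{cr}}}
\newcommand{\Wexp}{W^{\mathrm{exp}}}
\DeclareMathOperator{\AH}{AH}
\DeclareMathOperator{\Kum}{Kum}
\DeclareMathOperator{\GL}{GL}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{con}[equation]{Construction}
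\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\title{A short proof of the Kummer-theoretic description of Serre weights for $\GL_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $p>2$, Bartlett and Steinmetz used Kummer theory to describe the Serre weights of a reducible two-dimensional mod $p$ representation of the Galois group of any $p$-adic field. We give a short proof of their theorem. From integral $p$-adic Hodge theory it needs only the Breuil--Kisin module of a crystalline lattice and the standard congruence satisfied by its Galois action. It does not use the structure theorem of Gee--Liu--Savitt, it constructs no Galois actions, and it includes an elementary proof of the required lemma of Abrashkin.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection*{Overview}
Kummer theory already appears in Serre's recipe \cite{Ser87} for the weight of a mod $p$ representation of $G_\Q$. If the restriction to $G_{\Q_p}$ is an extension of the trivial character by the cyclotomic character, then the weight is $2$ when the extension class comes from a unit, and $p+1$ when it does not. Over a totally real field the weights are governed, under a Taylor--Wiles hypothesis, by local sets $\Wcr(\rb)$ defined through crystalline lifts \cite{BDJ10,GLS15}. Bartlett and Steinmetz \cite{BS22} showed that these sets also have a Kummer-theoretic description. The purpose of this paper is to give a simpler proof of that result.

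\subsection*{The main result}
Let $K/\Q_p$ be finite and let
\begin{equation}\label{rbar}
\rb=\begin{pmatrix}\chi_1&\chi_2c\\0&\chi_2\end{pmatrix}:G_K\to\GL_2(\Fb),\qquad \chi=\chi_1/\chi_2,
\end{equation}
be continuous, so that $c$ is a cocycle with values in $\Fb(\chi)$. For a suitable tame extension $L/K$ and each Serre weight $\sigma$, Bartlett and Steinmetz define a subspace $\Psi_\sigma(\chi_1,\chi_2)\subset H^1(G_L,\Fb)$. It is the image of an explicit space of power series under the Artin--Hasse exponential and the Kummer map (Definition~\ref{defPsi}). Let $\Wexp(\rb^{\mathrm{ss}})$ be the usual set of weights read off from $\chi_1|_{I_K}$ and $\chi_2|_{I_K}$ (Definition~\ref{pairs}).

\begin{thm}[{\cite[Theorems 1.1 and 5.6]{BS22}}]\label{main}
Suppose $p>2$. Then $\sigma\in\Wcr(\rb)$ if and only if
\begin{enumerate}
\item $\sigma\in\Wexp(\rb^{\mathrm{ss}})$, and
\item $c|_{G_L}\in\Psi_\sigma(\chi_1,\chi_2)$.
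\end{enumerate}
\end{thm}

There is no restriction on $K$, $\sigma$ or $\chi$. Taking $c=0$ gives $\Wexp(\rb^{\mathrm{ss}})=\Wcr(\rb^{\mathrm{ss}})$, so either set may be used in (1). The proof also gives a basis for the space of classes satisfying (2); see Corollary~\ref{basis}.

\subsection*{Relation to earlier work}
Descriptions of $\Wcr(\rb)$ through local class field theory were obtained in \cite{DDR16,CEGM17,Ste22}. The only earlier proof of Theorem~\ref{main} known to us is the one in \cite{BS22}. Besides the general facts that we also use, it rests on four results:
\begin{itemize}
\item the structure theorem for Breuil--Kisin modules of pseudo-Barsotti--Tate representations and the resulting normal form \cite[2.4.1, 5.1.5]{GLS15};
\item the existence and uniqueness of a Galois action obtained as a limit \cite[11.3]{Bar21}, \cite[\S8]{BS22};
\item Abrashkin's comparison of Kummer and Artin--Schreier theory \cite[\S2.3]{Abr97};
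\item the existence of extremal rank one Breuil--Kisin modules \cite[5.3.3]{GLS15}.
\end{itemize}
We quote none of these. The second is not needed, and what is needed of the other three is proved directly. The outline, which passes from Breuil--Kisin modules to Artin--Schreier equations and ends with a dimension count, remains that of \cite{GLS15,CEGM17,BS22}.

\subsection*{Method of proof}
Let $\M$ be the Breuil--Kisin module of a crystalline lift of $\rb$. It satisfies
\[
(g-1)\M\subset u\varphi^{-1}(\mu)\,\M\otimes\Ainf\qquad(g\in G_K).
\]
In \cite{BS22} this congruence is used modulo $p$, to recognise an action that has been constructed separately. We apply it directly, once integrally and once modulo $p$.

\subsubsection*{Step 1}
For suitable $g$, the operator $(g-1)/u\mu$ behaves like $d/du$. Differentiating a single relation shows that in each component of the reduction of $\M$ there is a primitive vector whose Frobenius is divisible by a prescribed power of $u$ (Proposition~\ref{vector}). This replaces the structure theorem.

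\subsubsection*{Step 2}
These vectors give an equation $\varphi(H)-H=h$, with $h$ in the required space of power series. The congruence then says at once that $c(g)$ is the residue of $g(H)-H$ for every $g\in G_L$ (Proposition~\ref{necessary}). We identify this residue with a Kummer cocycle by writing down an approximate $p$-th root of an Artin--Hasse unit (Proposition~\ref{abr}).

\subsubsection*{Step 3}
For the converse we count the monomials needed to span the relevant part of $\Psi_\sigma(\chi_1,\chi_2)$, and compare with the dimension of a space of crystalline extensions.

\section{Serre weights}

Throughout $p>2$. The field $K$ has ramification degree $e$ and residue field $k$ of order $q=p^f$. Fix a uniformiser $\pi$ and a root $\varpi=\pi^{1/(q-1)}$ in a completed algebraic closure $C$ of $K$. Let $\omega:G_K\to k^\times$ send $g$ to the residue of $g(\varpi)/\varpi$. For $\tau$ in the set $\Sigma$ of embeddings $k\to\Fb$, put $\omega_\tau=\tau\circ\omega$, and write $\tau\varphi$ for the composite of $\tau$ with the $p$-th power map. For $n\in\Z^\Sigma$ set
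\[
\omega^n=\prod_\tau\omega_\tau^{n_\tau},\qquad \Omega_\tau(n)=\sum_{i=0}^{f-1}p^in_{\tau\varphi^i}.
\]
Then $\omega^n=\omega_\tau^{\Omega_\tau(n)}$ for each $\tau$, and the tuple $\Omega(n)$ is characterised by
\begin{equation}\label{Omega}
p\,\Omega_{\tau\varphi}(n)-\Omega_\tau(n)=(q-1)n_\tau .
\end{equation}

\begin{defn}
A \emph{Serre weight} is a representation $\sigma=\bigotimes_\tau(\det^{b_\tau}\otimes\operatorname{Sym}^{a_\tau-b_\tau}k^2)\otimes_{k,\tau}\Fb$ of $\GL_2(k)$ with
\[
r_\tau:=a_\tau-b_\tau+1\in[1,p].
\]
A crystalline representation has \emph{Hodge type} $\sigma$ if, for each $\tau$, its Hodge--Tate weights are $\{b_\tau,b_\tau+r_\tau\}$ at one embedding $K\to\overline{\Q}_p$ above $\tau$ and $\{0,1\}$ at the other $e-1$. The cyclotomic character has weight $1$. We write $\sigma\in\Wcr(\rb)$ if $\rb$ has a crystalline lift to $\GL_2(\overline{\Z}_p)$ of Hodge type $\sigma$.
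\end{defn}

From now on fix $\sigma$, and fix $\rb$ as in \eqref{rbar}.

\begin{defn}\label{pairs}
A \emph{pair} $(J,x)$ consists of $J\subset\Sigma$ and $x\in\{0,\dots,e-1\}^\Sigma$. Writing $1_J$ for the indicator function of $J$, we attach to it the tuples
\[
s_\tau=x_\tau+r_\tau1_J(\tau),\qquad t_\tau=r_\tau+e-1-s_\tau\ge0 .
\]
The pair is \emph{admissible} if $\chi_1=\omega^{b+s}$ and $\chi_2=\omega^{b+t}$ on $I_K$. It is \emph{degenerate} if $s_\tau=p+e-1$ for all $\tau$; this means that $J=\Sigma$, and that $r_\tau=p$ and $x_\tau=e-1$ for all $\tau$. We write $\sigma\in\Wexp(\rb^{\mathrm{ss}})$ if an admissible pair exists, possibly after interchanging $\chi_1$ and $\chi_2$.
\end{defn}

We write $E$ for a sufficiently large finite extension of $\Q_p$, with integers $\cO$ and residue field $\F$. We use two standard facts; see \cite[5.1.6]{GHS18} and \cite[1.24]{Nek93}.
\begin{enumerate}
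\item[(C1)] Given integers $h_\kappa$ for the embeddings $\kappa:K\to E$, there is a crystalline character with these Hodge--Tate weights. Its reduction equals $\omega^n$ on $I_K$, where $n_\tau$ is the sum of the $h_\kappa$ with $\kappa$ above $\tau$.
\item[(C2)] If $\widetilde\chi\ne1$ is a crystalline character, the space $H^1_f(G_K,E(\widetilde\chi))$ of crystalline extensions of $1$ by $\widetilde\chi$ has dimension equal to the number of $\kappa$ at which $\widetilde\chi$ has positive weight.
\end{enumerate}

\section{The Artin--Hasse exponential}

Let $L/K(\varpi)$ be any unramified extension of degree prime to $p$ such that $\mu_p\subset L$ and $\chi|_{G_L}=1$. Let $l$ be its residue field. The group $\Gamma=\operatorname{Gal}(L/K)$ is abelian of order prime to $p$. It acts on $H^1(G_L,\Fb)$ by $(\gamma c)(g)=c(\gamma^{-1}g\gamma)$, and restriction identifies
\[
H^1(G_K,\Fb(\chi))=H^1(G_L,\Fb)^{\Gamma=\chi^{-1}}.
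\]

Fix a primitive $p$-th root of unity $\zeta$. Let $\lambda\in\Q_p(\zeta)$ satisfy $\lambda^{p-1}=-p$ and $\zeta\equiv1+\lambda\bmod\lambda^2$. Normalise the valuation $\nu$ on $C$ by $\nu(\varpi)=1$, and put
\[
d=\nu(\lambda)=e(q-1)/(p-1).
\]
The binomial theorem gives
\begin{equation}\label{binom}
(1+\lambda X)^p\in1+\lambda^p\bigl(X^p-X+\lambda X^2\,\Z[\lambda X]\bigr).
\end{equation}
By Hensel's lemma, $(1+\lambda\m)^p=1+\lambda^p\m$ for $\m=\m_L$ and for $\m=\m_C$.

Let $C^\flat$ be the tilt of $C$, with its multiplicative $G_K$-equivariant map $\sharp:C^\flat\to C$ and valuation $\nu(y)=\nu(y^\sharp)$. Choose $v\in C^\flat$ with $v^\sharp=\varpi$ and put $u=v^{q-1}$. Thus $k((u))\subset l((v))\subset C^\flat$. Each generator $\epsilon$ of $\Z_p(1)\subset C^\flat$ has $\nu(\epsilon-1)=pd$. Hence
\begin{equation}\label{gv}
g(v)/v\equiv1\bmod v^{pd}\qquad(g\in G_L).
\end{equation}
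Let $K_\infty$ be generated over $K$ by the elements $(u^{1/p^n})^\sharp$. Then $G_{K_\infty}$ is the absolute Galois group of $k((u))$. Its quotient $\Gamma$ is the Galois group of $l((v))/k((u))$, acting by $\gamma(\theta v^n)=\gamma(\theta)\omega(\gamma)^nv^n$ for $\theta\in l$.

\begin{con}
For $\alpha\in L^\times$ define $\Kum(\alpha):G_L\to\F_p$ by $g(\alpha^{1/p})=\zeta^{\Kum(\alpha)(g)}\alpha^{1/p}$. Then
\begin{equation}\label{kum}
\Kum(\gamma\alpha)=\cyc(\gamma)\,\gamma\Kum(\alpha)\qquad(\gamma\in\Gamma).
\end{equation}
Let $\AH(X)=\exp(\sum_{i\ge0}X^{p^i}/p^i)\in\Z_p[[X]]$, and choose an additive surjection $\psi:l\to\F_p$. Define $\Psi_0:l[[v]]\to H^1(G_L,\F_p)$ by
\[
\Psi_0\Bigl(\sum_{n\ge0}\theta_nv^n\Bigr)=\psi(\theta_0)\Kum(\varpi)+\sum_{n\ge1}\Kum\bigl(\AH([\theta_n]\varpi^n)\bigr).
\]
The terms with $n>pd$ vanish. The map is additive, because on $vl[[v]]$ it is induced by the Artin--Hasse homomorphism $\exp\circ\sum_i(\varphi/p)^i:vW(l)[[v]]\to1+vW(l)[[v]]$ \cite[Proposition 1]{Vos79}.

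Write $\lambda=\sum[w_n]\varpi^n$ with $w_n\in l$, and put $w=\sum w_nv^n$. We have $\gamma(\lambda)=[\cyc(\gamma)]\lambda$, so $\gamma(w)=\cyc(\gamma)w$ by uniqueness of the expansion. Restricting to inertia shows that $w\in v^dl[[u]]^\times$ and that $\cyc=\omega_\tau^d$ on $I_K$. Define
\[
\Psi:v^{-pd}l[[v]]\to H^1(G_L,\F_p),\qquad\Psi(h)=\Psi_0(w^ph).
\]
\end{con}

The next statement is the mod $p$ case of Abrashkin's lemma \cite[\S2.3]{Abr97}.

\begin{prop}\label{abr}
Let $h\in v^{1-pd}l[[v]]$, and let $H\in C^\flat$ satisfy $H^p-H=h$. Then
\[
g(H)-H\equiv\Psi(h)(g)\bmod\m_{C^\flat}\qquad(g\in G_L).
\]
\end{prop}

\begin{proof}
Both sides are additive in $h$. Both vanish if $h\in vl[[v]]$, since then $H\in\F_p+\m_{C^\flat}$. So we may assume $w^ph=\theta v^n$ with $\theta\in l^\times$ and $n\ge1$. Put
\[
y=\bigl((\theta v^n)^{1/p}\bigr)^\sharp\in\m_C,\qquad X=(H^{1/p})^\sharp .
\]
Then $\Psi(h)=\Kum(\AH(y^p))$. We have $\nu(H)>-d$ and so $\nu(X)>-d/p$. In particular $\lambda X$ and $\lambda X^2$ lie in $\m_C$.

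The map $\sharp$ is additive modulo $p$ on $\cO_{C^\flat}$. By scaling, it is additive modulo $\m_C$ on elements of valuation greater than $-\nu(p)$. Apply this to $H-H^{1/p}=(\theta v^n)^{1/p}/w$. Since $w^\sharp\equiv\lambda\bmod\lambda^2$, we get
\[
X^p-X\equiv y/w^\sharp\equiv y/\lambda\bmod\m_C .
\]
By \eqref{binom}, $(1+\lambda X)^p\equiv1-py\equiv\exp(-py)\bmod\lambda^p\m_C$. The identity $\AH(y)^p=\AH(y^p)\exp(py)$ now gives
\[
\bigl(\AH(y)(1+\lambda X)\bigr)^p\equiv\AH(y^p)\bmod\lambda^p\m_C .
\]
Therefore $\AH(y^p)$ has a $p$-th root congruent to $\AH(y)(1+\lambda X)$ modulo $\lambda\m_C$.

Let $g\in G_L$ and $j=\Psi(h)(g)$, so that $g$ multiplies this root by $\zeta^j$. As $g(y)\in\mu_p\,y$, the unit $\AH(y)$ is fixed by $g$ modulo $\lambda\m_C$. Hence
\[
1+\lambda g(X)\equiv\zeta^j(1+\lambda X)\equiv1+\lambda(X+j)\bmod\lambda\m_C .
\]
So $g(X)-X-j\in\m_C$. By the approximate additivity of $\sharp$, we get $g(H^{1/p})-H^{1/p}-j\in\m_{C^\flat}$. Now take $p$-th powers.
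\end{proof}

Unadorned tensor products with $\Fb$ or $\F$ are over $\F_p$. We extend $\Psi_0$, $\Psi$, the Galois actions and the $p$-th power map $\varphi$ linearly to such tensor products. Proposition~\ref{abr} then holds for the equation $\varphi(H)-H=h$.

\begin{cor}\label{psi}
On $v^{1-pd}l[[v]]\otimes\Fb$ the map $\Psi$ is $\Gamma$-equivariant, and $\Psi(\varphi h)=\Psi(h)$ whenever $h$ and $\varphi h$ both lie in this space. Moreover $\Psi$ kills $vl[[v]]\otimes\Fb$ and sends $l\otimes\Fb$ to unramified classes.
\end{cor}

\begin{proof}
Equivariance follows from \eqref{kum} and $\gamma(w^p)=\cyc(\gamma)w^p$. The rest follows from Proposition~\ref{abr}: replacing $H$ by $\varphi(H)$ replaces $h$ by $\varphi(h)$, and $H\in\overline{k}\otimes\Fb$ when $h\in l\otimes\Fb$.
\end{proof}

\section{The subspace \texorpdfstring{$\Psi_\sigma(\chi_1,\chi_2)$}{Psi}}

A module $M$ over $k\otimes\Fb$, $k\otimes\F$ or $W(k)\otimes_{\Z_p}\cO$ is a product of components $M_\tau$ for $\tau\in\Sigma$. A semilinear Frobenius maps $M_{\tau\varphi}$ to $M_\tau$. For $n\in\Z^\Sigma$ we write $v^n=(v^{n_\tau})_\tau$ and $u^n=(u^{n_\tau})_\tau$.

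For any pair $(J,x)$ we have $s_\tau\le p+e-1$, $t_\tau\ge0$ and $x_\tau\le e-1$. Therefore
\begin{equation}\label{bounds}
\Omega_\tau(s)\le q-1+d,\qquad\Omega_\tau(t-s)-(q-1)x_\tau\ge-pd .
\end{equation}
Both are equalities if the pair is degenerate. Otherwise both are strict for every $\tau$.

\begin{defn}\label{defPsi}
Set
\[
\Lambda_{J,x}=v^{\Omega(t-s)}u^{-x}\bigl(l[[u]]\otimes\Fb\bigr),\qquad
\Psi_\sigma(\chi_1,\chi_2)=\sum_{(J,x)\text{ admissible}}\Psi(\Lambda_{J,x}).
\]
An empty sum is zero. Note that $\Psi(\Lambda_{J,x})=\Psi_0(v^{pd}\Lambda_{J,x})$.
\end{defn}

\begin{rem}
This is \cite[Definition 5.2]{BS22}, up to two conventions. First, $[L:K(\varpi)]=q-1$ there. We allow other degrees so that every $\chi$ is covered.

Second, the factor $w^p$ appears there as $z^p-1=(z-1)^p$, where $z\in l[[v]]$ is the reduction of a series taking the value $\zeta$ at $\varpi$. The proof of Proposition~\ref{abr} uses only that $w^\sharp\equiv\lambda\bmod\lambda^2$, which also holds for $z-1$. So the two versions of $\Psi$ agree on $\Lambda_{J,x}$ for every non-degenerate pair. For the degenerate pair they can differ by unramified classes. In that case the space used in \cite[proof of Lemma 6.1]{BS22} is $\Psi_0(l[[u]]\otimes\Fb)$, and this is exactly what the factor $w^p$ gives.
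\end{rem}

\section{Refined descriptions}

\begin{lem}\label{degen}
If a degenerate pair is admissible, then $\Psi_\sigma(\chi_1,\chi_2)$ contains $H^1(G_K,\Fb(\chi))$.
\end{lem}

\begin{proof}
Here $\chi=\omega_\tau^{q-1+d}=\cyc$ on $I_K$, and $\Psi(\Lambda_{J,x})=\Psi_0(l[[u]]\otimes\Fb)$. Let $K'$ be the maximal unramified extension of $K$ in $L$. The elements $\pi$ and $\AH([\theta]\pi^n)$ generate $K'^\times$ modulo $p$-th powers, and $K'^\times/K'^{\times p}$ is the group of inertia invariants in $L^\times/L^{\times p}$. By \eqref{kum}, $\Psi(\Lambda_{J,x})$ contains every class on which inertia acts by $\cyc^{-1}$.
\end{proof}

The next lemma is \cite[Proposition 6.5]{BS22}. The first half of its proof replaces the appeal to \cite[5.3.3]{GLS15}. The second half is the argument of \cite{BS22} in other coordinates.

\begin{lem}\label{maximal}
If admissible pairs exist, then one of them, $(J,x)$, satisfies $\Lambda_{J',x'}\subset\Lambda_{J,x}$ for all admissible $(J',x')$. In particular $\Psi_\sigma(\chi_1,\chi_2)=\Psi(\Lambda_{J,x})$.
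\end{lem}

\begin{proof}
Since $s+t$ does not depend on the pair, the tuples $s$ of admissible pairs form the finite set
\[
S=\bigl\{s\in\Z^\Sigma:\ s_\tau\in[0,e-1]\cup[r_\tau,r_\tau+e-1]\text{ for all }\tau,\ \ \chi_1=\omega^{b+s}\text{ on }I_K\bigr\}.
\]
Use the coordinates $z=\Omega(s)/(q-1)$, so that $s_\tau=pz_{\tau\varphi}-z_\tau$. The condition on $\chi_1$ says that $z$ lies in a fixed coset of $\Z^\Sigma$.

Take $s,s'\in S$, and let $s''$ correspond to the coordinatewise maximum of $z$ and $z'$. Suppose $s''_\tau\notin\{s_\tau,s'_\tau\}$. After interchanging $s$ and $s'$ if necessary, we have $z_{\tau\varphi}\ge z'_{\tau\varphi}+1$ and $z_\tau<z'_\tau$. Then
\[
r_\tau\le p+s'_\tau\le s''_\tau<s_\tau .
\]
Hence $s''\in S$. It follows that some $s\in S$ maximises every $z_\tau$ at once. Let $(J,x)$ be the pair giving this $s$ with $J=\{\tau:s_\tau\ge e\}$.

Let $(J',x')$ be admissible. The $\tau$-component of $\Lambda_{J',x'}$ is $u^N$ times that of $\Lambda_{J,x}$, where
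\[
N=2(z_\tau-z'_\tau)+x_\tau-x'_\tau=(z_\tau-z'_\tau)+p(z_{\tau\varphi}-z'_{\tau\varphi})-r_\tau\bigl(1_J(\tau)-1_{J'}(\tau)\bigr).
\]
This integer can be negative only if $z_{\tau\varphi}=z'_{\tau\varphi}$ and $\tau\in J\setminus J'$. But then $e\le s_\tau\le s'_\tau\le e-1$, which is absurd.
\end{proof}

Let $\eta$ be a character of $\Gamma$. By the normal basis theorem, the $\eta$-eigenspace of $(l\otimes_{k,\tau}\Fb)v^j$ is zero unless $\eta=\omega_\tau^j$ on inertia. In that case it is a line, spanned by $v^j$ times a unit of $l\otimes_{k,\tau}\Fb$. We call such a generator a \emph{monomial} of degree $j$.

For an admissible pair $(J,x)$, let $h_{\tau,n}$ be a monomial for $\chi^{-1}$ in the component $\tau$, of degree $\Omega_\tau(t-s)+(q-1)n$. It lies in $\Lambda_{J,x}$ exactly when $n\ge-x_\tau$. Call it \emph{basic} if
\[
-x_\tau\le n<1_J(\tau\varphi^{-1}).
\]
Put $\delta=1$ if $\chi=1$, and $\delta=0$ otherwise. The following is a short form of \cite[Proposition 6.3]{BS22}.

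\begin{lem}\label{span}
Let $(J,x)$ be admissible and non-degenerate. Then $\Psi(\Lambda_{J,x})^{\Gamma=\chi^{-1}}$ lies in the span of the images of the basic monomials and, if $\chi=1$, the unramified line. So its dimension is at most $|J|+\sum_\tau x_\tau+\delta$.
\end{lem}

\begin{proof}
By \eqref{bounds} and Corollary~\ref{psi}, the space is spanned by the $\Psi(h_{\tau,n})$ with $n\ge-x_\tau$. Monomials of positive degree contribute nothing. Those of degree zero give unramified classes, which are $\Gamma$-invariant and so vanish unless $\chi=1$.

By \eqref{Omega}, $\varphi(h_{\tau\varphi,n})$ is a multiple of $h_{\tau,n'}$ with $n'=pn+t_\tau-s_\tau$. If $h_{\tau\varphi,n}\in\Lambda_{J,x}$ is not basic, then $n\ge1_J(\tau)$, and so $n'\ge r_\tau1_J(\tau)-s_\tau=-x_\tau$. Thus $\varphi$ takes a non-basic monomial of $\Lambda_{J,x}$ to a monomial of $\Lambda_{J,x}$ with the same image under $\Psi$ and $p$ times the degree. Degrees in $\Lambda_{J,x}$ are bounded below. So from any monomial of negative degree we reach a basic one.
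\end{proof}

\section{Breuil--Kisin modules}

Embed $\mathfrak S=W(k)[[u]]$ in $\Ainf=W(\cO_{C^\flat})$ by sending $u$ to its Teichm\"uller lift. Let $P(u)$ be the minimal polynomial of $\pi$ over $W(k)$. Choose $g_0\in G_K$ which moves the root $(u^{1/p})^\sharp$ of $X^p-\pi$. Then $g_0(u)=[\epsilon]u$ for a generator $\epsilon$ of $\Z_p(1)$. Put $\mu=[\epsilon]-1$. Recall that $P(u)$ and $\mu/\varphi^{-1}(\mu)$ each generate the kernel of $\Ainf\to\cO_C$.

The following general result is our only input from integral $p$-adic Hodge theory.

\begin{thm}[Kisin; Gee--Liu--Savitt]\label{BK}
Let $T$ be a $G_K$-stable $\cO$-lattice in a crystalline representation with non-negative Hodge--Tate weights. There is a $\varphi$-stable finite free $\mathfrak S\otimes_{\Z_p}\cO$-submodule $\M\subset T^\vee\otimes_{\Z_p}W(C^\flat)$ with the following properties.
\begin{enumerate}
\item $\M$ is a lattice in Fontaine's \'etale $\varphi$-module of $T^\vee|_{G_{K_\infty}}$. In particular $\M\otimes_{\mathfrak S}W(C^\flat)=T^\vee\otimes_{\Z_p}W(C^\flat)$.
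\item Let $\M^\varphi$ be the submodule generated by $\varphi(\M)$. A power of $P(u)$ kills $\M/\M^\varphi$. For $\kappa$ above $\tau$, the exponents of the elementary divisors of $\M^\varphi_\tau\subset\M_\tau$ at the prime $u-\kappa(\pi)$ of $\cO[[u]]$ are the $\kappa$-Hodge--Tate weights of $T$.
\item $(g-1)\M\subset u\varphi^{-1}(\mu)\,\M\otimes_{\mathfrak S}\Ainf$ for all $g\in G_K$.
\end{enumerate}
\end{thm}

\begin{proof}
Parts (1) and (2) are due to Kisin \cite{Kis06}, and (3) is essentially \cite[4.10]{GLS14}. For this formulation apply \cite[2.1.10, 2.1.12]{Bar20} to $T^\vee$, noting that weights have the opposite sign there. The ring $\cO$ acts by functoriality. Each $\M_\tau$ has depth two over the regular ring $\cO[[u]]$, and so is free.
\end{proof}

Put $\Mb=\M\otimes_\cO\F$. Gee, Liu and Savitt deduce the next statement from their structure theorem \cite[proof of 5.1.5]{GLS15}, which they prove using the monodromy operator on Breuil modules. We use $g_0-1$ in place of that operator. The Galois action has been related to monodromy in this spirit before; see \cite{Bar20,Bar21,BLL26}.

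\begin{prop}\label{vector}
Suppose $b=0$ and $T$ has Hodge type $\sigma$. For each $\tau$ there is $m\in\Mb_{\tau\varphi}\setminus u\Mb_{\tau\varphi}$ with $\varphi(m)\in u^{r_\tau}\Mb_\tau$.
\end{prop}

\begin{proof}
Let $\kappa$ be an embedding above $\tau$ with weights $\{0,r_\tau\}$, and put $\xi=u-\kappa(\pi)$. Let $n_1,n_2\in\M_\tau$ be the images under $\varphi$ of a basis of $\M_{\tau\varphi}$. By Theorem~\ref{BK}(2), $\xi^{r_\tau}$ divides $\det(n_1,n_2)$, and $n_1,n_2$ span a rank one submodule of $\M_\tau/\xi\cong\cO^2$. Changing the basis by an element of $\GL_2(\cO)$, we may assume $n_1\in\xi\M_\tau$ and $n_2\notin\xi\M_\tau$.

We show by induction on $i\in[1,r_\tau]$ that
\[
n_1+yn_2\in\xi^i\M_\tau\quad\text{for some }y\in\m_\cO[u].
\]
The case $i=r_\tau$ proves the proposition, and for $i=1$ we take $y=0$.

Suppose $n_1+yn_2=\xi^in'$ with $i<r_\tau$. Then $\xi$ divides $\det(n',n_2)$. So $\alpha n'+\beta n_2\in\xi\M_\tau$ for some $\alpha,\beta\in\cO$, one of which is a unit. Hence
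\[
n:=\alpha n_1+y'n_2\in\xi^{i+1}\M_\tau,\qquad y'=\alpha y+\beta\xi^i .
\]
It suffices to prove $\beta\in\m_\cO$, for then $y'/\alpha$ completes the induction.

We work over $A=\Ainf\otimes_{W(k),\tau}\cO$, in $\M_A=\M_\tau\otimes_{\cO[[u]]}A$. The element $\xi$ divides $P(u)$, so it is not a zero divisor in $A$, and $A/\xi=\cO_C\otimes_{\cO_K,\kappa}\cO$ is $p$-torsion free. Consequently an element of $A$ which divides a power of $p$ modulo $\xi$ can be cancelled from congruences modulo $\xi^i$. This applies to one of the coordinates of $n_2$. It also applies to $u\mu/\xi$, which is a unit multiple of $u\varphi^{-1}(\mu)P(u)/\xi$.

Define an $\cO$-linear map $\partial=(g_0-1)/u\mu:\cO[u]\to A$. Explicitly,
\[
\partial(u^j)=(1+[\epsilon]+\dots+[\epsilon]^{j-1})u^{j-1}.
\]
Applying $\varphi$ to Theorem~\ref{BK}(3) shows that $(g_0-1)n_1$ and $(g_0-1)n_2$ lie in $u^p\mu(An_1+An_2)$. Therefore
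\[
(g_0-1)n=u\mu\,(a_1n_1+a_2n_2)\quad\text{with }a_1,a_2\in A\text{ and }a_2\equiv\partial y'\bmod u^{p-1}.
\]
The left side lies in $\xi^{i+1}\M_A$, because $g_0$ preserves $\M_A$ and $g_0(\xi)=\xi+u\mu\in\xi A$. Cancelling $u\mu$ gives $a_1n_1+a_2n_2\in\xi^i\M_A$. Subtracting $a_1(n_1+yn_2)$ and cancelling a coordinate of $n_2$ gives $a_2-a_1y\in\xi^iA$.

Now reduce modulo $\m_\cO$, so that $\xi$, $y$ and $y'$ become $u$, $0$ and $\overline\beta u^i$. As $i\le p-1$, we obtain
\[
\overline\beta\,(1+\epsilon+\dots+\epsilon^{i-1})\,u^{i-1}\in u^i\bigl(\cO_{C^\flat}\otimes_{k,\tau}\F\bigr).
\]
The sum in brackets is congruent to $i$ modulo $\m_{C^\flat}$, so it is a unit. Hence $\overline\beta=0$.
\end{proof}

\section{Reading off the Galois action}

\begin{prop}\label{necessary}
If $\sigma\in\Wcr(\rb)$, then an admissible pair exists and $c|_{G_L}\in\Psi_\sigma(\chi_1,\chi_2)$.
\end{prop}

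\begin{proof}
Let $T$ be a lift of Hodge type $\sigma$, with $E$ so large that $T$ is defined over $\cO$ and its reduction has the form \eqref{rbar} over $\F$. Twisting by a character from (C1) and by an unramified character, we may assume $b=0$ and $\chi_1|_{G_L}=\chi_2|_{G_L}=1$. This does not change $c$, the admissible pairs, or the $\Lambda_{J,x}$.

View $\Mb\subset\rb^\vee\otimes_{\F_p}C^\flat$ as a module of row vectors over $C^\flat\otimes\F$, with $\varphi$ acting on the entries. The set of entries is bounded and $\varphi$-stable, so it lies in $R=\cO_{C^\flat}\otimes\F$. Let $g(m)$ denote the result of applying $g$ to the entries of $m$. The reduction of $u\varphi^{-1}(\mu)$ has valuation $q-1+d$, so Theorem~\ref{BK}(3) gives
\begin{equation}\label{cong}
g(m)\equiv m\,\rb(g)\bmod v^{q-1+d}R\qquad(m\in\Mb,\ g\in G_K).
\end{equation}

\emph{A triangular basis.} By Theorem~\ref{BK}(1) we have $\Mb[1/u]=(\rb^\vee\otimes_{\F_p}k((u))^{\mathrm{sep}})^{G_{K_\infty}}$, and this construction is exact in the representation. So the first entries of the vectors in $\Mb$ form a $k[[u]]\otimes\F$-lattice in $(l((v))\otimes\F)^{\Gamma=\chi_1}$. Likewise the vectors with first entry zero give a lattice in $(l((v))\otimes\F)^{\Gamma=\chi_2}$. Each lattice is generated by a sum of monomials, one in each component. Thus $\Mb$ has a basis
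\[
m_1=(0,B_2),\qquad m_2=(B_1,B_1H),
\]
where $B_1,B_2$ are such sums and $H\in C^\flat\otimes\F$. Write
\[
\varphi(m_1)=\alpha_2u^tm_1,\qquad\varphi(m_2)=ym_1+\alpha_1u^sm_2,
\]
with $\alpha_1,\alpha_2\in(k\otimes\F)^\times$, $y\in k[[u]]\otimes\F$ and $s,t\in\Z_{\ge0}^\Sigma$. By \eqref{Omega},
\[
B_1\in(l\otimes\F)^\times v^{\Omega(s)},\qquad B_2\in(l\otimes\F)^\times v^{\Omega(t)}.
\]
Hence $\chi_1=\omega^s$ and $\chi_2=\omega^t$ on $I_K$. Taking determinants in Theorem~\ref{BK}(2) gives $s_\tau+t_\tau=r_\tau+e-1$.

\emph{The pair.} For each $\tau$, write the vector of Proposition~\ref{vector} as $m=\beta_1m_1+\beta_2m_2$ in the component $\tau\varphi$. There are two cases.
\begin{itemize}
\item Suppose $\beta_2$ is a unit. Replace the $\tau\varphi$-component of $m_2$ by $m/\beta_2$, which changes only $H$ and $y$. Then $s_\tau\ge r_\tau$ and $u^{r_\tau}$ divides $y_\tau$. Put $\tau$ in $J$ and set $x_\tau=s_\tau-r_\tau$.
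\item Suppose $\beta_2$ is not a unit. Then $\beta_1$ is a unit and $\varphi(\beta_2m_2)\in u^p\Mb_\tau$, so $t_\tau\ge r_\tau$. Leave $\tau$ out of $J$ and set $x_\tau=s_\tau$.
\end{itemize}
The replacements do not interfere with each other, since the condition $\varphi(m_2)_\tau\in u^{r_\tau}\Mb_\tau$ involves only the $\tau\varphi$-component of $m_2$. In both cases $0\le x_\tau\le e-1$ and $u^{s_\tau-x_\tau}$ divides $y_\tau$. So $(J,x)$ is admissible, and comparing second entries in the formula for $\varphi(m_2)$ gives
\[
\varphi(H)-H=h:=\alpha_1^{-1}u^{-s}y\,B_2/B_1\in\Lambda_{J,x}.
\]

\emph{The cocycle.} If $(J,x)$ is degenerate we are done by Lemma~\ref{degen}. Assume it is not, and let $g\in G_L$. The second entry of \eqref{cong} for $m_2$ reads
\[
g(B_1H)\equiv B_1\bigl(H+c(g)\bigr)\bmod v^{q-1+d}R .
\]
By \eqref{gv} we have $B_1/g(B_1)\equiv1\bmod v^{pd}R$. Since $g(B_1H)\in R$ and $pd\ge q-1+d$, we may replace the left side by $B_1g(H)$. By \eqref{bounds}, every component of $B_1$ has degree less than $q-1+d$. Dividing by $B_1$ therefore gives
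\[
g(H)-H\equiv c(g)\bmod\m_{C^\flat}\otimes\F .
\]
Also $h\in v^{1-pd}l[[v]]\otimes\F$ by \eqref{bounds}. So $c|_{G_L}=\Psi(h)$ by Proposition~\ref{abr}.
\end{proof}

\section{Proof of the main theorem}

Proposition~\ref{necessary} gives one implication of Theorem~\ref{main}. For the other, assume (1) and (2). If there is no admissible pair, then (2) forces $\rb$ to split, and we interchange $\chi_1$ and $\chi_2$. So we may choose $(J,x)$ as in Lemma~\ref{maximal}. Take $E$ so large that $\rb$ is defined over $\F$.

Label the embeddings above $\tau$ as $\tau_0,\dots,\tau_{e-1}$. By (C1) and unramified twisting, $\chi_1$ and $\chi_2$ have crystalline lifts $\widetilde\chi_1$ and $\widetilde\chi_2$ whose Hodge--Tate weights are
\begin{itemize}
\item at $\tau_0$: $(b_\tau+r_\tau,b_\tau)$ if $\tau\in J$, and $(b_\tau,b_\tau+r_\tau)$ if $\tau\notin J$;
\item at $\tau_j$: $(1,0)$ if $1\le j\le x_\tau$, and $(0,1)$ if $j>x_\tau$.
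\end{itemize}
Every crystalline extension of $\widetilde\chi_2$ by $\widetilde\chi_1$ has Hodge type $\sigma$. Put $\widetilde\chi=\widetilde\chi_1/\widetilde\chi_2$. Let $N\subset H^1(G_K,\cO(\widetilde\chi))$ be the preimage of $H^1_f(G_K,E(\widetilde\chi))$, and let $Q$ be the image of $N$ in $H^1(G_K,\F(\chi))$. It suffices to show that $c\in Q$ for some choice of the lifts.

The submodule $N$ is saturated, so $Q=N\otimes_\cO\F$. Its rank is given by (C2), and its $\m_\cO$-torsion is $H^0(G_K,\F(\chi))$. Hence
\begin{equation}\label{dimQ}
\dim_\F Q=|J|+\sum_\tau x_\tau+\delta .
\end{equation}

\subsubsection*{The non-degenerate case}
Apply Proposition~\ref{necessary} to each class in $Q$. This gives
\[
Q\otimes_\F\Fb\subset\Psi_\sigma(\chi_1,\chi_2)^{\Gamma=\chi^{-1}}=\Psi(\Lambda_{J,x})^{\Gamma=\chi^{-1}} .
\]
By \eqref{dimQ} and Lemma~\ref{span} the inclusion is an equality. So $c\in Q$.

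\subsubsection*{The degenerate case}
Now $\dim Q=ef+\delta$. By the local Euler characteristic formula and Tate duality, $Q=H^1(G_K,\F(\chi))$ unless $\chi=\cyc$. If $\chi=\cyc$ then $Q$ is a hyperplane, and we move it by unramified twists, as in \cite[5.2.9]{GLS12} and \cite[9.4]{GLS14}.

The character $\eta=\chi_{\mathrm{cyc}}\widetilde\chi^{-1}$ takes values in $1+\m_\cO$. It is ramified, because it has $1-p$ as a Hodge--Tate weight. Let $\rho$ generate the ideal spanned by the elements $\eta(g)-1$. Then
\[
\ell_\eta=(\eta-1)/\rho\bmod\m_\cO
\]
is a non-zero class in $H^1(G_K,\F)$. If $\pi_E$ is a uniformiser of $E$, then the inclusion $\F\cong\pi_E^{-1}\cO/\cO\subset(E/\cO)(\eta)$ sends $\ell_\eta$ to the coboundary of $(\pi_E\rho)^{-1}$. By compatibility of the Tate pairings, $\ell_\eta$ is orthogonal to $Q$. So $Q=\ell_\eta^\perp$.

We are free to twist $\widetilde\chi_1$, and hence $\eta$, by any unramified character with trivial reduction. Fix a Frobenius element $\phi\in G_K$ and arrange that $\eta(\phi)=1$. Let $\ell_0:G_K\to\F$ be the unramified homomorphism with $\ell_0(\phi)=1$. It is linearly independent of $\ell_\eta$.

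For $\alpha\in\cO$, the unramified twist $\phi\mapsto1+\alpha\rho$ replaces $\ell_\eta$ by $\ell_\eta+\overline\alpha\ell_0$. After enlarging $E$, the twist $\phi\mapsto1+\sqrt\rho$ replaces it by $\ell_0$. So every line in the plane spanned by $\ell_\eta$ and $\ell_0$ arises from some twist. One of these lines is orthogonal to $c$, and for that twist $c\in Q$. This completes the proof of Theorem~\ref{main}. \qed

\medskip

The equality of dimensions in the non-degenerate case also recovers the explicit basis of \cite[Theorem 1.2 and Proposition 6.3]{BS22}.

\begin{cor}\label{basis}
Suppose the pair $(J,x)$ of Lemma~\ref{maximal} is non-degenerate. The classes $\Psi(h_{\tau,n})$ with $-x_\tau\le n<1_J(\tau\varphi^{-1})$, together with a non-zero unramified class if $\chi=1$, form a basis of $\Psi_\sigma(\chi_1,\chi_2)^{\Gamma=\chi^{-1}}$.
\end{cor}

\end{document}
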